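\documentclass{amsart}

\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vad}{V_{\mathrm{ad}}}

\begin{document}

\title[Barron regularity from one test function]{Barron regularity of Schr\"odinger eigenfunctions from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ming and Yu on the spectral Barron regularity of many particle Schr\"odinger eigenfunctions, for their whole class of Fourier--Lebesgue potentials and with the same explicit constants. We test the eigenvalue equation with a function whose Fourier transform vanishes off the level set $\{|\wh\psi(\xi)|>\eps\br\xi^{\gamma-2}\}$. The a priori $\B^\gamma$ estimate holds on this set with no loss, and both of its sides are finite there. Letting $\eps\to0$ proves the theorem. The potential enters through one pointwise bound, and no Neumann series or bootstrap is needed. We also obtain short proofs of the accompanying solvability results.
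\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The wave function of a system of $N$ particles in $\R^n$ depends on $d=nN$ variables, which makes it expensive to approximate by classical methods. Neural networks can achieve approximation rates independent of $d$ for functions with an integrable Fourier moment \cite{Barron}, that is, with a finite spectral Barron norm
\[
\|f\|_{\B^\gamma}=\int_{\R^d}\br\xi^{\gamma}|\wh f(\xi)|\dd\xi,\qquad \br\xi=(1+|\xi|^2)^{1/2}.
\]
One therefore wants to know for which $\gamma$ this norm is finite on the eigenfunctions of
\[
\Ham=-\sum_{i=1}^N\frac1{2\mu_i}\Delta_i+V,\qquad
V(x)=\sum_{i=1}^NV_i(x_i)+\sum_{i<j}V_{ij}(x_i-x_j)+\Vad(x),
\]
where $x_i\in\R^n$ and $\mu_i>0$. Ming and Yu \cite[Theorem 2.4]{MY} answered this question for a large class of singular potentials. The purpose of this paper is to give a direct proof of their theorem.

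\subsection{Related works}
Kato \cite{Kato57} proved that many particle eigenfunctions are H\"older continuous, and Simon \cite{Simon} gave a proof in momentum space. Barron regularity for potentials that are themselves Barron functions of nonnegative order was studied in \cite{LuLu,CLLZ}. Yserentant \cite{Ys} treated the Coulomb potential, and \cite{MY} extended his result to the class considered here. Refinements for Coulomb systems have since appeared in \cite{Ehr,MY2,MY3}.

For singular potentials, the equation readily bounds a higher Barron norm of an eigenfunction $\psi$ by a lower one. The difficulty is to show that some Barron norm is finite, starting from $\psi\in H^1$. Two methods have been used for this.

The first is a bootstrap that lowers the integrability exponent of $\wh\psi$ from $2$ to $1$ in finitely many steps \cite{Simon,MY2}. It needs multiplier estimates for the intermediate exponents. The second, used in \cite{Ys,MY,Ehr,MY3}, inverts the free Hamiltonian and expands the high frequencies of $\psi$ in a Neumann series. In \cite{MY} this requires a bound for the quadratic form, weighted convolution and multiplier estimates for the exponents $1$ and $2$, and a contraction in both a Sobolev space and a Barron space; see Lemmas 3.2 and 3.4--3.7 there.

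\subsection{Our contributions}
We replace both methods by a choice of test function. With $w=\br\cdot^{\gamma-2}$, the a priori estimate
\[
\|\psi\|_{\B^\gamma}\le A\|\psi\|_{\B^{|s|}},\qquad \gamma>|s|,
\]
is obtained formally by testing the equation with $\wh v=w\,\wh\psi/|\wh\psi|$. This $v$ need not lie in $H^1$. If we cut $\wh v$ off to a ball, the potential still couples the ball to the frequencies outside it, where we have no $L^1$ control.

We cut $\wh v$ off to $E_\eps=\{|\wh\psi|>\eps w\}$ instead. On $E_\eps$ we have $|\wh v|\le|\wh\psi|/\eps$, so the test function lies in $H^1$. Off $E_\eps$ we have $|\wh\psi|\le\eps w$, so the remaining frequencies are controlled by the same weight. The outcome is
\[
\int_{E_\eps}\br\xi^\gamma|\wh\psi|\dd\xi\le A\int_{E_\eps}\br\xi^{|s|}|\wh\psi|\dd\xi<\infty ,
\]
with the same constant $A$. Both estimates of the theorem follow at once. The complete proof is \S\ref{sec:reg}, and it uses no result of the papers above.

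This level set inequality is the new step, and we have not found it in earlier work on Barron regularity. The other ingredients are known. Truncation at a level is the classical device of Stampacchia \cite{Stam}, and is related to Kato's inequality \cite{Kato72}. Lemma \ref{lem:w} is a pointwise form of the case $p=1$ of \cite[Lemmas 3.4 and 3.5]{MY}, whose Coulomb case is in \cite{Ys}. A positive measure dominating the Fourier transform of the coefficients is also used in \cite{Ehr}. Corollary \ref{cor:form} is Schur's test \cite{HS}. The low frequencies are estimated as in \cite{Ys,MY}.

\subsection{Notations and preliminary}
We follow the conventions of \cite{MY}. Thus $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$, and $\FL^p_s$ consists of the tempered distributions with $\|f\|_{\FL^p_s}=\|\br\cdot^s\wh f\|_{L^p}<\infty$. We write $\B^s=\FL^1_s$ and $H^s=\FL^2_s$. Spaces and integrals are over $\R^d$ unless stated otherwise, and functions may be complex valued. The area of the unit sphere in $\R^d$ is $\omega_d$.

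Let $1\le\alpha\le\infty$ have conjugate exponent $\alpha'$. We call $\beta$ \emph{admissible} if $2\beta>n/\alpha$, or if $\alpha=\infty$ and $\beta\ge0$. For such $\beta$, and $f\in\FL^1_s(\R^n)+\FL^{\alpha'}_s(\R^n)$, put
\[
\|f\|_{s,\alpha;\beta}=\inf_{f=f_1+f_2}\Big(\|f_1\|_{\FL^1_s(\R^n)}+\|\br\cdot^{-2\beta}\|_{L^\alpha(\R^n)}\|f_2\|_{\FL^{\alpha'}_s(\R^n)}\Big).
\]
The factor $\|\br\cdot^{-2\beta}\|_{L^\alpha(\R^n)}$ is the constant $c_{\alpha\beta}^{1/\alpha}$ of \cite{MY}. It equals $[\pi^{n/2}\Gamma(\alpha\beta-n/2)/\Gamma(\alpha\beta)]^{1/\alpha}$ for $\alpha<\infty$, and $1$ for $\alpha=\infty$. We shall use Peetre's inequality
\begin{equation}\label{eq:peetre}
\br{\xi+y}^s\le2^{|s|/2}\br\xi^{|s|}\br y^s,\qquad s\in\R,
\end{equation}
which follows from $\br{a+b}^2\le2\br a^2\br b^2$.

The results are stated in \S\ref{sec:main}. We prove the regularity theorem in \S\ref{sec:reg} and the solvability theorems in \S\ref{sec:solv}, and we close with some comments in \S\ref{sec:concl}.

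\section{Main results}\label{sec:main}

The hypothesis on the potential is that of \cite[Assumption 2.1]{MY}.

\begin{assumption}\label{ass}
For some $s\in\R$ and $1\le\alpha\le\infty$ with $2+s-|s|-n/\alpha>0$,
\begin{equation}\label{eq:class}
V_i,\,V_{ij}\in\FL^1_s(\R^n)+\FL^{\alpha'}_s(\R^n),\qquad \Vad\in\B^s(\R^d).
\end{equation}
\end{assumption}

The constants in the estimates are $\tilde\mu_1=\max\{1,\mu_1/(2\pi^2),\dots,\mu_N/(2\pi^2)\}$ and
\[
\C(V)=\C(V;s,\alpha,\beta)=2^{|s|/2}\sum_{i=1}^N\|V_i\|_{s,\alpha;\beta}+2^{|s|}\sum_{i<j}\|V_{ij}\|_{s,\alpha;\beta}+2^{|s|/2}\|\Vad\|_{\B^s}.
\]

\subsection{Barron regularity of eigenfunctions}
For $u,v\in H^1$, let
\[
a(u,v)=\sum_{i=1}^N\frac1{2\mu_i}\int\nabla_iu\cdot\nabla_i\bar v\dd x+\int Vu\bar v\dd x .
\]
Since $V$ may be a distribution, the last term is understood through Parseval's identity, as in \cite{MY}; see \S\ref{sec:form}. A nonzero $\psi\in H^1$ is an eigenfunction with eigenvalue $\lambda$ if $a(\psi,v)=\lambda(\psi,v)_{L^2}$ for every $v\in H^1$. If this holds for real $v$, it holds for complex $v$ by linearity.

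\begin{theorem}[{\cite[Theorem 2.4]{MY}}]\label{thm:main}
Suppose that Assumption \ref{ass} holds and that $\psi\in H^1$ is an eigenfunction of $\Ham$ with eigenvalue $\lambda$. Let
\[
|s|<\gamma<s+2-n/\alpha\quad\text{if }\alpha<\infty,\qquad |s|<\gamma\le s+2\quad\text{if }\alpha=\infty,
\]
and set $\beta=1+(s-\gamma)/2$ and $A=\tilde\mu_1[\,|\lambda+1|+\C(V)\,]$. Then $\psi\in\B^\gamma$, and
\begin{align}
\|\psi\|_{\B^\gamma}&\le A\,\|\psi\|_{\B^{|s|}},\label{eq:est1}\\
\|\psi\|_{\B^\gamma}&\le D(A)\,\|\psi\|_{L^2},\qquad
D(A)=2^{\frac{2|s|+d}4}\sqrt{\frac{\omega_d}{2|s|+d}}\;(2A)^{\frac{\gamma+d/2}{\gamma-|s|}}.\label{eq:est2}
\end{align}
\end{theorem}

The upper restriction on $\gamma$ says exactly that $\beta$ is admissible. For the Coulomb potential in $\R^3$ one may take $s=0$ and any $\alpha\in(3/2,3)$, which gives every $\gamma<1$.

\subsection{Solvability of Schr\"odinger equations}
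The next two statements contain Theorems 2.9 and 2.10 of \cite{MY}. They play no part in the proof of Theorem \ref{thm:main}. For $f\in H^{-1}$, a weak solution of $(\Ham+\rho I)u=f$ is a function $u\in H^1$ with $a(u,v)+\rho(u,v)_{L^2}=\int\wh f\,\overline{\wh v}\dd\xi$ for every $v\in H^1$.

\begin{theorem}\label{thm:weak}
Under Assumption \ref{ass}, take $\gamma$ and $\beta$ as in Theorem \ref{thm:main}. Let $\rho\in\R$ and $f\in\B^{\gamma-2}\cap H^{-1}$. Every weak solution of $(\Ham+\rho I)u=f$ satisfies
\begin{equation}\label{eq:est3}
\|u\|_{\B^\gamma}\le2\tilde\mu_1\|f\|_{\B^{\gamma-2}}+D\big(\tilde\mu_1[\,|1-\rho|+\C(V)\,]\big)\|u\|_{L^2}.
\end{equation}
Put $\kappa=\min_i2\pi^2/\mu_i$, $t=1-(\gamma-|s|)/2$ and $\mathfrak C=\C(V;\min(s,0),\alpha,\beta)$. If
\begin{equation}\label{eq:rho}
\rho>\sup_{\xi}\big(\mathfrak C\br\xi^{2t}-\kappa|\xi|^2\big),
\end{equation}
then there is exactly one weak solution, and $\|u\|_{H^1}\lesssim\|f\|_{H^{-1}}$ with a constant independent of $f$.
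\end{theorem}

Evaluating the supremum in \eqref{eq:rho} gives the threshold of \cite[Proposition 4.1]{MY}.

\begin{theorem}\label{thm:fred}
Let $V\in\B^s(\R^d)$ with $s>-1$, and let $\rho>0$. Then $\Ham+\rho I\colon\B^{s+2}\to\B^s$ either has a nontrivial kernel or is a bijection with bounded inverse.
\end{theorem}

\section{Barron regularity of eigenfunctions}\label{sec:reg}

\subsection{A weighted bound for the potential}
For $\theta\in\R^n$, let $\theta e_i\in\R^d$ have $i$th block $\theta$ and all other blocks zero. The Fourier transform of $V$ is the measure given by
\[
\int g\dd\wh V=\sum_i\int_{\R^n}g(\theta e_i)\wh V_i(\theta)\dd\theta+\sum_{i<j}\int_{\R^n}g(\theta e_i-\theta e_j)\wh V_{ij}(\theta)\dd\theta+\int g(y)\wh V_{\mathrm{ad}}(y)\dd y .
\]
Let $\nu$ be the positive measure obtained by replacing the three kinds of densities with their absolute values. For Borel functions $f,g\ge0$, put
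\[
Q(f,g)=\iint f(\xi-y)\,g(\xi)\dd\nu(y)\dd\xi .
\]
This form is additive and increasing in each argument. The following lemma is all that we need to know about $V$.

\begin{lemma}\label{lem:w}
Assume \eqref{eq:class}, let $\beta$ be admissible, and put $w(\xi)=\br\xi^{s-2\beta}$. Then
\begin{equation}\label{eq:point}
\int w(\xi\pm y)\dd\nu(y)\le\C(V)\br\xi^{|s|}\qquad\text{for all }\xi\in\R^d .
\end{equation}
Consequently, for every $g\ge0$,
\begin{equation}\label{eq:Q}
\max\{Q(g,w),\,Q(w,g)\}\le\C(V)\int\br\xi^{|s|}g\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
As $w$ is even, it suffices to treat the plus sign. By \eqref{eq:peetre},
\[
w(\xi+y)\le2^{|s|/2}\br\xi^{|s|}\,\br y^s\br{\xi+y}^{-2\beta}.
\]
For the term $\Vad$, bound the last factor by $1$. For $y=\theta e_i$ and for $y=\theta e_i-\theta e_j$, bound it by $\br{\xi_i+\theta}^{-2\beta}$. In the first case $\br y^s=\br\theta^s$, and in the second $\br y^s\le2^{|s|/2}\br\theta^s$. If $U$ is one of the $V_i$ or $V_{ij}$, then H\"older's inequality, applied to both parts of any splitting $U=U_1+U_2$, gives
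\[
\int_{\R^n}\br\theta^s|\wh U(\theta)|\,\br{\xi_i+\theta}^{-2\beta}\dd\theta\le\|U\|_{s,\alpha;\beta}.
\]
Summing over the terms of $V$ proves \eqref{eq:point}, and Tonelli's theorem gives \eqref{eq:Q}.
\end{proof}

\subsection{Form-boundedness of \texorpdfstring{$V$}{V}}\label{sec:form}
This subsection only confirms that the form $a$ is well defined.

\begin{corollary}\label{cor:form}
In the setting of Lemma \ref{lem:w}, let $t=\beta+(|s|-s)/2$. Then $Q(|\wh u|,|\wh v|)\le\C(V)\|u\|_{H^t}\|v\|_{H^t}$.
\end{corollary}

\begin{proof}
The Cauchy--Schwarz inequality gives $Q(f,g)^2\le Q(f^2/w,w)\,Q(w,g^2/w)$. Apply \eqref{eq:Q} and note that $\br\xi^{|s|}/w=\br\xi^{2t}$.
\end{proof}

For $\beta$ as in Theorem \ref{thm:main} we have $t=1-(\gamma-|s|)/2<1$. Hence the right side of Parseval's identity
\[
\int Vu\bar v\dd x=\iint\wh u(\xi-y)\,\overline{\wh v(\xi)}\dd\wh V(y)\dd\xi
\]
converges absolutely for $u,v\in H^1$. It is the unique continuous extension of the left side from Schwartz functions, and
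\begin{equation}\label{eq:dom}
\Big|\int Vu\bar v\dd x\Big|\le Q(|\wh u|,|\wh v|),\qquad u,v\in H^1 .
\end{equation}

\subsection{Regularity estimates for eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\varphi=|\wh\psi|$ and $w=\br\cdot^{s-2\beta}=\br\cdot^{\gamma-2}$. For $\eps>0$, define
\[
E=E_\eps=\{\varphi>\eps w\},\qquad \wh v=w\,\frac{\wh\psi}{\varphi}\,1_E,\qquad I_\eps=\int_E\br\xi^\gamma\varphi\dd\xi .
\]
Since $|\wh v|=w1_E\le\varphi/\eps$, we have $v\in H^1$ and $I_\eps\le\|\psi\|_{H^1}^2/\eps<\infty$.

Test the equation $(\Ham+I)\psi=(\lambda+1)\psi$ with $v$. We have $\wh\psi\,\overline{\wh v}=w\varphi1_E\ge0$, and the symbol $1+\sum_i2\pi^2|\xi_i|^2/\mu_i$ is at least $\br\xi^2/\tilde\mu_1$. Thus \eqref{eq:dom} yields
\begin{equation}\label{eq:test}
\tilde\mu_1^{-1}I_\eps\le|\lambda+1|\int_Ew\varphi\dd\xi+Q(\varphi,w1_E).
\end{equation}
By the definition of $E$, the inequality $\varphi\le(\varphi-\eps w)1_E+\eps w$ holds everywhere. Both bounds in \eqref{eq:Q} now apply:
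\begin{equation}\label{eq:key}
\begin{aligned}
Q(\varphi,w1_E)&\le Q\big((\varphi-\eps w)1_E,\,w\big)+Q(w,\,\eps w1_E)\\
&\le\C(V)\int_E\br\xi^{|s|}\big[(\varphi-\eps w)+\eps w\big]\dd\xi=\C(V)\int_E\br\xi^{|s|}\varphi\dd\xi .
\end{aligned}
\end{equation}
Since $w\le\br\cdot^{|s|}$, we arrive at
\begin{equation}\label{eq:level}
I_\eps\le A\int_{E_\eps}\br\xi^{|s|}\varphi\dd\xi .
\end{equation}

Let $R=(2A)^{1/(\gamma-|s|)}$. Where $\br\xi\ge R$ we have $A\br\xi^{|s|}\le\frac12\br\xi^\gamma$, so this region contributes at most $I_\eps/2$ to the right side of \eqref{eq:level}. As $I_\eps$ is finite, we may subtract this term. The Cauchy--Schwarz inequality then gives
\[
I_\eps\le2A\int_{\br\xi<R}\br\xi^{|s|}\varphi\dd\xi
\le2A\Big(\omega_d\int_0^{\sqrt2R}\tau^{2|s|+d-1}\dd\tau\Big)^{1/2}\|\psi\|_{L^2}=D(A)\|\psi\|_{L^2},
\]
where we used polar coordinates with $\tau=1+|\xi|$ and the bounds $\br\xi\le\tau\le\sqrt2\br\xi$.

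As $\eps\downarrow0$, the sets $E_\eps$ increase to $\{\varphi>0\}$, so $I_\eps\uparrow\|\psi\|_{\B^\gamma}$. The last display proves $\psi\in\B^\gamma$ and \eqref{eq:est2}, while \eqref{eq:level} proves \eqref{eq:est1}.
\end{proof}

\begin{remark}\label{rem:end}
The argument also covers the point $(s,\alpha)=(-1,\infty)$ of the borderline case left open in \cite[\S5]{MY}: if $V_i$, $V_{ij}$ and $\Vad$ are of class $\B^{-1}$, then every eigenfunction lies in $\B^1$.

Indeed, take $\beta=0$ and $\gamma=1$, so that $w=\br\cdot^{-1}$. Corollary \ref{cor:form} with $t=1$ still defines $a$ on $H^1$. Let $\Phi(\xi)=\max_\pm\int w(\xi\pm y)\dd\nu(y)$. By \eqref{eq:peetre}, $w(\xi\pm y)/\br\xi\le\sqrt2\,w(y)$, and $w$ is $\nu$-integrable by \eqref{eq:point}. Dominated convergence gives $\Phi(\xi)=o(\br\xi)$ as $|\xi|\to\infty$. Using $\Phi$ in place of $\C(V)\br\xi^{|s|}$ in \eqref{eq:key}, we find $I_\eps\le\tilde\mu_1\int_E(|\lambda+1|w+\Phi)\varphi\dd\xi$. The contribution from outside a large ball independent of $\eps$ is again at most $I_\eps/2$, and we conclude as before.
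\end{remark}

\section{Solvability of Schr\"odinger equations}\label{sec:solv}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Repeat the proof of Theorem \ref{thm:main} with $\psi=u$ and $\lambda=-\rho$. The right side of \eqref{eq:test} gains the term $\int w|\wh f|\dd\xi=\|f\|_{\B^{\gamma-2}}$. After the subtraction this adds $2\tilde\mu_1\|f\|_{\B^{\gamma-2}}$ to the bound for $I_\eps$, which proves \eqref{eq:est3}.

Condition \eqref{eq:class} remains true when $s$ is replaced by $\min(s,0)$, and this replacement does not change $t$ in Corollary \ref{cor:form}. That corollary and \eqref{eq:dom} give
\[
\operatorname{Re}a(u,u)+\rho\|u\|_{L^2}^2\ge\int\big(\kappa|\xi|^2+\rho-\mathfrak C\br\xi^{2t}\big)|\wh u|^2\dd\xi .
\]
Under \eqref{eq:rho} the bracket is positive. It is also continuous and, since $t<1$, asymptotic to $\kappa|\xi|^2$. Hence it is at least $c\br\xi^2$ for some $c>0$. The Lax--Milgram theorem gives existence, uniqueness and $\|u\|_{H^1}\le c^{-1}\|f\|_{H^{-1}}$.
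\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fred}]
As in \cite{CLLZ,MY}, we use the Fredholm alternative. The operator $\Ham-V+\rho I$ is an isomorphism from $\B^{s+2}$ onto $\B^s$, so it suffices to show that multiplication by $V$ is compact between these spaces. For any $W\in\B^s$, estimate \eqref{eq:Q} with $\alpha=\infty$, $\beta=0$ and the single term $\Vad=W$ gives
\[
\|Wu\|_{\B^s}\le2^{|s|/2}\|W\|_{\B^s}\|u\|_{\B^{|s|}}.
\]
Choose $W_k\to V$ in $\B^s$ with $\wh W_k$ continuous and compactly supported, and define $T_k$ by $\wh{T_ku}=\wh W_k*(\wh u\,1_{\{|\xi|\le k\}})$. Since $s+2>|s|$,
\[
\|V-T_k\|_{\B^{s+2}\to\B^s}\le2^{|s|/2}\big(\|V-W_k\|_{\B^s}+\br k^{|s|-s-2}\|W_k\|_{\B^s}\big)\longrightarrow0 .
\]
For fixed $k$ and $\|u\|_{\B^{s+2}}\le1$, the functions $\wh{T_ku}$ are uniformly bounded, equicontinuous and supported in one ball. By the Arzel\`a--Ascoli theorem each $T_k$ is compact, and so is their limit.
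\end{proof}

\section{Conclusion and future work}\label{sec:concl}

The regularity theorem of Ming and Yu follows, with its constants, from the pointwise bound \eqref{eq:point} and one test function. The a priori estimate restricts to the level sets of $|\wh\psi|/w$, and on those sets it is an inequality between finite quantities.

Remark \ref{rem:end} settles one point of the borderline $2+s-|s|-n/\alpha=0$. At the borderline points with $\alpha<\infty$, the choice $\gamma=|s|$ gives $\br\cdot^{-2\beta}\notin L^\alpha(\R^n)$, and our argument does not apply. It would also be interesting to adapt the test function to the mixed weights of \cite{MY3}. Those estimates rely on cancellation from antisymmetry, which the positive form $Q$ discards.

\end{document}
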